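\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
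\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}

\title{A linear bound for very ampleness of theta bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a smooth projective complex curve of genus $g\geq 2$, and let $\LL$ be the theta line bundle on the moduli space of semistable bundles of rank $r$ and trivial determinant. We prove that $\LL^k$ is very ample for every $k\geq(4+\sqrt g)\,r$. This includes the separation of tangent vectors at strictly semistable points, which Esteves and Popa left open, and it replaces their quadratic bound by a linear one. We also prove that for large $r$ no power $\LL^k$ with $k\leq r/(100g)$ is very ample. For every curve, the very ampleness threshold therefore has order exactly $r$. Both proofs study the tangent spaces at the singular points through a universal ring of invariants.
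\end{abstract}

\maketitle

\section{Introduction}

In \cite{EP} Esteves and Popa studied effective very ampleness on moduli spaces of vector bundles over a curve. Let $C$ be a smooth projective complex curve of genus $g\geq2$. Let $M=\SU_C(r)$ be the moduli space of semistable bundles of rank $r\geq 2$ with trivial determinant, and let $\LL$ be the ample generator of its Picard group \cite{DN}. They proved that for $k\geq r^2+r$ the linear series $|\LL^k|$ separates points and is very ample on the stable locus. They left open the separation of tangent vectors at strictly semistable points, and they named the obstacle: too little was known about the tangent spaces there.

Their method is to count dimensions on Quot schemes. It had been used earlier for base point freeness \cite{Po1,PR}, and Popa and Roth showed that $\LL^k$ is globally generated for $k\geq[r^2/4]$. Together with Castelnuovo--Mumford regularity, this gives very ampleness on all of $M$ for $k$ of order $gr^4$. In rank two, $\LL$ itself is very ample when $C$ is not hyperelliptic \cite{BV,GI}. See \cite{Po2} for a survey.

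This paper has two goals. One is to treat the singular points effectively, and the other is to find the true order of growth in $r$. In Section \ref{sec:proof} we prove the following:

\begin{theorem}\label{thm:main}
The line bundle $\LL^k$ is very ample on $\SU_C(r)$ for every $k\geq(4+\sqrt g)\,r$.
\end{theorem}

In Section \ref{sec:trivial} we show that no sublinear bound is possible:

\begin{theorem}\label{thm:lower}
There is a number $r_0$, depending only on $g$, such that for $r\geq r_0$ and $1\leq k\leq r/(100g)$ the line bundle $\LL^k$ is not very ample on $\SU_C(r)$.
\end{theorem}

We now describe the proofs. At a polystable bundle $E=\bigoplus_jE_j\ot W_j$ the moduli space is modelled on the invariants of a quiver with dimension vector $(\dim W_j)$ \cite{La}. A tangent vector is a linear functional on the indecomposable invariants. We do not know these explicitly, and we will see that at the trivial bundle there are at least $e^{r^2/1000}$ of them for large $r$.

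To handle them we use an idea of Meir \cite{Me}. The rings of invariants in all dimensions are quotients of one universal ring, which is freely generated by the connected diagrams. It is a Hopf algebra with a positive inner product, for which product and coproduct are adjoint. The inner product turns a tangent vector into a primitive element, and positivity implies that this element survives in the same dimension. In Section \ref{sec:universal} we deduce that every tangent vector is detected by one determinant, whose parameter is a Higgs field $\Phi:E\to E\ot\omega$. Behind this statement is the mechanism of Razmyslov's degree bound for matrix invariants \cite{Ra}.

It remains to obtain this determinant from theta functions of small level. We use bundles $F$ through which $\Phi$ factors. In Section \ref{sec:marked} we show that a general such $F$, of rank linear in $r$, has no unexpected maps to stable bundles of rank at most that of the summands involved. This is a dimension count in the tradition of \cite{Po1,PR,EP}. The quadratic term in those counts comes from the dimension of a Quot scheme. Our improvement comes from estimating that dimension only at subsheaves which are quotients of a general $F$.

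The restriction on ranks forces us to treat the summands of $E$ one at a time, in decreasing order of rank. In Section \ref{sec:poles} we do this, and recover the determinant as an iterated polar coefficient of the logarithmic derivative of a theta function.

The bound of \cite{EP} is independent of the genus and holds in every degree. Ours depends on $g$, and we prove it only in degree zero. The genus enters the constant in one place, Lemma \ref{lem:BN}. This leaves the following question:

\begin{question}
Is there an absolute constant $c$ such that $\LL^k$ is very ample on $\SU_C(r)$ for all $C$, all $r$ and all $k\geq cr$?
\end{question}

\section{Preliminaries}\label{sec:prelim}

\subsection{Bundles on curves}
We write $\omega$ for the canonical bundle, $\hom(A,B)=\dim\Hom(A,B)$, and
\[
\chi(A,B)=\hom(A,B)-\dim\Ext^1(A,B)=\rk A\deg B-\rk B\deg A-(g-1)\rk A\rk B.
\]
Serre duality identifies $\Ext^1(A,B)$ with $\Hom(B,A\ot\omega)^*$. The semistable bundles of degree zero form an abelian category, whose simple objects are the stable bundles. The stack of bundles with the rank and degree of $A$ is smooth and irreducible of dimension $-\chi(A,A)$. A \emph{general} point of an irreducible stack is a point of a suitable dense open substack.

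Fix $k\geq1$. A \emph{test bundle} is a vector bundle $F$ of rank $k$ and degree $-k(g-1)$. It satisfies
\begin{equation}\label{eq:chi}
\chi(F,B)=k\deg B
\end{equation}
for every coherent sheaf $B$. If $\Hom(F,I)=0$ for a line bundle $I$ of degree zero, then $F$ is semistable, because a quotient $F'$ of smaller slope would have $\chi(F',I)>0$.

\begin{lemma}\label{lem:hecke}
\begin{enumerate}
\item Let $G$ be a bundle of degree $-\delta$ with no subsheaf of positive degree. Then $G$ has colength $\delta$ in a semistable bundle $G^+$ of degree zero. If $\delta>0$, we can choose $G^+$ so that $\det G^+$ avoids any given finite set.
\item Let $Q$ be a coherent sheaf of degree $\delta$ with no quotient of negative degree. Then $Q$ contains a semistable bundle $Q^-$ of degree zero, possibly zero, with colength $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Assume that $\delta>0$, and let $G_0\neq G$ be the largest subsheaf of degree zero. It is a subbundle. Choose any point $p$, a local coordinate $z$, and a local section $v$ with $v(p)\notin G_{0,p}$. Let $G'$ be generated by $G$ and $v/z$. Then $G_0$ is still saturated in $G'$.

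If $A\subseteq G'$ had positive degree, then $A\cap G$ would have degree zero and colength one in $A$. This would give $A\cap G\subseteq G_0$ and then $A\subseteq G_0$, which is impossible. So we can repeat the step $\delta$ times. The last point is arbitrary, and the bundles $\mathcal O(p)$ are pairwise non-isomorphic, which gives the claim on determinants.

(2) Split off the torsion of $Q$ and apply (1) to the dual of the remaining bundle.
\end{proof}

Let $A\subseteq A'$ and $B$ be bundles, and let $Q'\subseteq Q$ be sheaves, where both inclusions have colength $\delta$. The long exact sequences give
\begin{equation}\label{eq:colength}
\hom(A,B)\leq\hom(A',B)+\delta\rk B,\qquad \hom(A,Q)\leq\hom(A,Q')+\delta\rk A.
\end{equation}

\subsection{The local structure of the moduli space}\label{subsec:local}
Fix a reduced divisor $P$ of degree $2g$ and a local coordinate $z$ at each $p\in P$. We trivialize $\omega$ near $P$ by $dz$. Let
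\[
E=\bigoplus_{j=1}^qE_j\ot W_j,\qquad \Gamma=\Aut(E)=\prod_j\GL(W_j),
\]
where the $E_j$ are pairwise non-isomorphic stable bundles of degree zero. Trivialize each $E_j$ on the formal neighbourhood of $P$.

Since $\Ext^1(E_i,E_j(P))=0$, the map
\[
\bigoplus_{p\in P}\Hom(E_{i,p},E_{j,p})\to\Ext^1(E_i,E_j),\qquad a\mapsto[a/z]
\]
is surjective. Choose elements $a$ which map to a basis, and regard them as the arrows $a:i\to j$ of a quiver. Put
\[
V=\bigoplus_{a:i\to j}\Hom(W_i,W_j),\qquad R=\C[V]^\Gamma.
\]
We view $x=(x_a)\in V$ as the element $(x_p)=\sum_aa\ot x_a$ of $\bigoplus_p\End(E_p)$.

Let $E_x\subseteq E(P)$ be the subsheaf which is $(z-x_p)z^{-1}E$ near each $p\in P$. This is a $\Gamma$-equivariant family over $\C[[V]]$, and its Kodaira--Spencer map is an isomorphism. By Luna's slice theorem (see \cite{La}), it identifies $\C[[V]]^\Gamma$ with the completed local ring at $[E]$ of the moduli space $U$ of semistable bundles of rank $\rk E$ and degree zero.

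A tangent vector to $U$ at $[E]$ is thus a \emph{derivation}, by which we mean a linear functional $D$ on $R$ that kills the constants and $R_+^2$. Here $R_+$ is the ideal of invariants without constant term. A derivation vanishes in large degrees, so it extends to $\C[[V]]^\Gamma$.

\subsection{Theta functions}\label{subsec:theta}
We use the following facts from \cite{DN}; see also \cite[\S3]{Po2}. For a family of test bundles over a smooth variety $S$, the inverse determinant of $R\Hom(F,E)$ descends to a line bundle on $S\times U$. It has a canonical section $\theta$, which vanishes where $\Hom(F,E)\neq0$. The restriction of this line bundle to $S\times M$ is the external product of a line bundle on $S$ with $\LL^k$. So, locally on $S$, the section $\theta$ is a family of sections of $\LL^k$.

We need a formula for $\theta$ near $[E]$. A \emph{frame} of $F$ is a trivialization on the formal neighbourhood of $P$. For a semistable framed test bundle put
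\[
A_j=\Hom(F,E_j(P)),\qquad B_j=\bigoplus_{p\in P}\Hom(F_p,E_{j,p}).
\]
By semistability $\Ext^1(F,E_j(P))=0$, so $\dim A_j=\dim B_j$. Expanding $\sigma\in A_j$ as $\sum_{n\geq0}c_n(\sigma)z^{n-1}$ defines maps $c_n:A_j\to B_j$. The kernel of $c_0$ is $\Hom(F,E_j)$ and its cokernel is $\Ext^1(F,E_j)$. We write $f_j$ for the determinant of $c_0:A_j\to B_j$.

A section $\sum_n\sigma_nz^{n-1}$ of $E(P)$ lies in $E_x$ if and only if $\sum_nx_p^n\sigma_n=0$ at every $p$. Hence $R\Hom(F,E_x)$ is represented by
\begin{equation}\label{eq:mu}
\mu(x)=\sum_{n\geq0}x^nc_n:\ \bigoplus_jA_j\ot W_j\longrightarrow\bigoplus_jB_j\ot W_j.
\end{equation}
Therefore $\det\mu\in\C[[V]]^\Gamma$, and in local trivializations on $S\times U$ we have
\begin{equation}\label{eq:unit}
\theta=u\cdot\det\mu,\qquad u\text{ a unit of }\mathcal O_S[[V]]^\Gamma.
\end{equation}

A given derivation sees only finitely many of the $c_n$, so we truncate frames at a sufficiently high order. Semistable framed test bundles then form a smooth irreducible stack $\FF$. The $f_j$ are sections of line bundles on $\FF$, and $\det\mu(0)=\prod_jf_j^{\dim W_j}$.

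\begin{lemma}\label{lem:criterion}
Assume that for every stable $I$ of degree zero and rank at most $r$, a general test bundle has $\Hom(F,I)=0$. Then $\LL^k$ is globally generated, and the following hold.
\begin{enumerate}
\item If $\LL^k$ does not separate $[E],[E']\in M$, then the sections $\det\mu(0)$ for $E$ and for $E'$ have the same divisor on $\FF$.
\item If $\LL^k$ does not separate a tangent vector $D$ to $M$ at $[E]$, then the rational function
\[
\varphi=\frac{D(\det\mu)}{\det\mu(0)}
\]
is regular on $\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
For general $F$ the section $\theta$ does not vanish at $[E]$, so $\LL^k$ is globally generated. Choose local generators of $\LL^k$. In case (1) there is a constant $c\neq0$ with $\sigma(E)=c\,\sigma(E')$ for all $\sigma\in H^0(\LL^k)$. In case (2) there is a constant $c$ with $D\sigma=c\,\sigma(E)$ for all $\sigma$. Apply these identities to $\theta$ on smooth charts $S$ of $\FF$, and use \eqref{eq:unit}. In case (2) we get $\varphi=c-Du/u(0)$.
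\end{proof}

\section{The universal ring of invariants and tangent vectors}\label{sec:universal}

We recall the construction of \cite{Me} in the form we need, for the quiver of Subsection \ref{subsec:local}. A \emph{connected diagram} is a closed path $w=a_m\cdots a_1$ with $m\geq1$, taken up to rotation. A \emph{diagram} is a disjoint union of connected diagrams.

\begin{definition}
The universal ring $\UU$ is the polynomial ring over $\C$ on the connected diagrams, graded by the number of arrows. It carries the symmetric bilinear form for which distinct diagrams are orthogonal and $\langle d,d\rangle=|\Aut(d)|$.
\end{definition}

The ring $\UU$ is a Hopf algebra in which the connected diagrams are primitive, and the product is adjoint to the coproduct. We use this through one consequence, which is also immediate from the definition. In positive degrees, the orthogonal complement of $\UU_+^2$ is the span of the connected diagrams.

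Sending $w$ to $\Tr w(x)=\Tr(x_{a_m}\cdots x_{a_1})$ defines a homomorphism $\UU\to R$, which is surjective by \cite{LP}. After choosing bases of the $W_j$ we see that its kernel $J$ is defined over $\Q$.

Let $V'=\bigoplus_{a:i\to j}\Hom(W_j,W_i)$. For $x\in V$ and $y\in V'$ define an endomorphism $T_{x,y}$ of $\bigoplus_j\End(W_j)$ by
\begin{equation}\label{eq:T}
(T_{x,y}\alpha)_j=\sum_{a:i\to j}x_a\,\alpha_i\,y_a.
\end{equation}
For fixed $y$, the function $x\mapsto\det(1+T_{x,y})$ lies in $R$.

\begin{proposition}\label{prop:detect}
Let $D$ be a nonzero derivation, concentrated in one degree $m$. Then $y\mapsto D(\det(1+T_{x,y}))$ is a nonzero polynomial on $V'$.
\end{proposition}

\begin{proof}
Let $u_D\in\UU_m$ be the nonzero element such that $\langle u_D,v\rangle=D(v)$ for all $v$. Since $D$ kills products, $u_D$ is primitive. A connected diagram $w$ of length $m$ is represented by $m/|\Aut(w)|$ closed paths, so
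\[
u_D=\frac1m\sum_wD(\Tr w)\,w,
\]
where the sum is over all closed paths of length $m$. Since $D$ kills $J$, we have $u_D\in J^\perp$. The form is positive definite over $\Q$ and $J$ is defined over $\Q$, so $J\cap J^\perp=0$. Hence $u_D$ defines a nonzero function on $V$.

Transposition of matrices identifies $V'$ with $V$, and \eqref{eq:T} gives
\[
\Tr(T_{x,y}^m)=\sum_w\Tr w(x)\,\Tr w(y^{\mathsf T}).
\]
Now expand $\det(1+T)=\exp\sum_{n\geq1}(-1)^{n-1}\Tr(T^n)/n$. As $D$ kills products, we obtain
\[
D(\det(1+T_{x,y}))=(-1)^{m-1}u_D(y^{\mathsf T}).\qedhere
\]
\end{proof}

\begin{remark}
The determinant has degree at most $\sum_j(\dim W_j)^2$. For a quiver with one vertex, the proposition therefore gives back the bound of \cite{Ra}. What matters for us is that $y$ has the same dimension vector as $x$, however large $m$ is.
\end{remark}

\section{Marked test bundles}\label{sec:marked}

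In this section $N$ is a polystable bundle of degree zero and rank $n<k$, possibly zero, and $\Phi:N\ot\omega^{-1}\to N$ is an injective map of sheaves.

\begin{definition}
A \emph{marked bundle} is a test bundle $F$ with a surjection $s:F\to N$ and a map $s':N\ot\omega^{-1}\to F$ such that $ss'=\Phi$. We write $K=\ker s$ and $\overline F=\coker s'$. The stack of marked bundles is denoted by $\PP=\PP(N,\Phi)$.
\end{definition}

\begin{lemma}\label{lem:dim}
The stack $\PP$ is smooth and irreducible. Let $0\to G\to H\to N\to0$ be an exact sequence of bundles. Let $\XX(H)$ be the stack of marked bundles together with a surjection $F\to H$ that lifts $s$. Then
\[
\dim\XX(H)\leq\dim\PP+k\deg G+\hom(G,N).
\]
\end{lemma}

\begin{proof}
The sheaf $\overline F$ is an extension of the torsion sheaf $\coker\Phi$ by $K$, and $F=\overline F\times_{\coker\Phi}N$. Every extension gives a marked bundle in this way. So $\PP$ is a vector bundle over the stack of the bundles $K$. It is smooth and irreducible, and
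\[
\dim\PP=-\chi(K,K)-\chi(\coker\Phi,K)=-\chi(\overline F,K).
\]

A point of $\XX(H)$ gives a lift $\Psi:N\ot\omega^{-1}\to H$ of $\Phi$. The lifts, if there are any, form an affine space of dimension $\hom(N\ot\omega^{-1},G)$. For fixed $\Psi$, the point is determined as above by the bundle $K'=\ker(F\to H)$ and an extension of $\coker\Psi$ by $K'$. These data have dimension
\[
-\chi(\overline F,K')=\dim\PP+\chi(\overline F,G)=\dim\PP+k\deg G-\chi(N\ot\omega^{-1},G),
\]
where we used \eqref{eq:chi}. Add $\hom(N\ot\omega^{-1},G)$, and note that $\Ext^1(N\ot\omega^{-1},G)$ is dual to $\Hom(G,N)$.
\end{proof}

\begin{lemma}\label{lem:BN}
A general marked bundle has the following property. Let $I'$ be any stable bundle of degree zero which is not a summand of $N$. If $s$ lifts to a surjection $F\to N\oplus(I')^{\oplus b}$, then $b\leq\sqrt g\,\rk I'$.
\end{lemma}

\begin{proof}
There are finitely many possibilities for $b$ and $\rho'=\rk I'$, so we may fix them. For each $I'$, Lemma \ref{lem:dim} gives $\dim\XX(N\oplus(I')^{\oplus b})\leq\dim\PP$. The bundles $I'$ vary in a family of dimension $\rho'^2(g-1)+1\leq g\rho'^2$. So the total stack has dimension at most $\dim\PP+g\rho'^2$. The group $\GL_b$ acts freely on its fibres over $\PP$. If it dominates $\PP$, then $b^2\leq g\rho'^2$.
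\end{proof}

\begin{proposition}\label{prop:exact}
Let $I$ be a stable bundle of degree zero and rank $\rho$. Assume that every stable summand of $N$ has rank at least $\rho$, and that
\[
k\geq2n+(2+\sqrt g)\rho.
\]
Then for a general marked bundle, every map $F\to I$ factors through $s$.
\end{proposition}

\begin{proof}
Assume the contrary. Consider the stack of marked bundles together with a map $t:F\to I$ such that $t(K)\neq0$. It has an irreducible component $\YY$ which dominates $\PP$. The substitutions $t\mapsto ct+hs$, with $c\in\C^*$ and $h\in\Hom(N,I)$, act freely on the fibres. Hence $\dim\YY\geq\dim\PP+1+\hom(N,I)$.

At a general point of $\YY$, let $H\subseteq N\oplus I$ be the image of $(s,t)$, and put
\[
G=t(K)=H\cap I,\qquad Q=(N\oplus I)/H\cong I/G,\qquad\delta=-\deg G.
\]
Sending a point to $H$ maps a dense open part of $\YY$, with its reduced structure, to a Quot scheme of $N\oplus I$. The tangent space of that scheme at $H$ is $\Hom(H,Q)$, and the fibre over $H$ lies in $\XX(H)$. Lemma \ref{lem:dim} gives
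\begin{equation}\label{eq:count}
1+\hom(N,I)\leq\hom(H,Q)+\hom(G,N)-k\delta.
\end{equation}
If $G=I$, then $Q=0$ and $\delta=0$, and \eqref{eq:count} contradicts $\hom(N,I)=\hom(I,N)$. So $0\neq G\neq I$, and $\delta\geq1$ by the stability of $I$. We will show that the right hand side of \eqref{eq:count} is at most zero.

Choose $G^+\supseteq G$ and $Q^-\subseteq Q$ as in Lemma \ref{lem:hecke}, with $\det G^+$ different from the determinants of the stable summands of $N$. A nonzero map from $G^+$ to such a summand would be surjective. It would then be an isomorphism, because $\rk G^+\leq\rho$. Hence $\Hom(G^+,N)=0$, and \eqref{eq:colength} gives
\begin{equation}\label{eq:GN}
\hom(G,N)\leq\delta n.
\end{equation}

Next let $I'$ be a Jordan--H\"older factor of $Q^-$. Its rank $\rho'$ is less than $\rho$, so it is not a summand of $N$. Let $H^+$ be the pushout of $H$ along $G\to G^+$. It is an extension of $N$ by $G^+$, so it is semistable of degree zero, and it contains $H$ with colength $\delta$. Put $b=\hom(H^+,I')$. The natural map
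\[
H^+\to N\oplus(I'\ot\C^b)
\]
is surjective, since it is surjective onto each of two semisimple objects with no common factor.

The restriction of this map to $H$ has a cokernel $Z$ of length at most $\delta$. Since $H\to N$ is surjective, $I'\ot\C^b$ maps onto $Z$. So there is a subspace $L\subseteq\C^b$ of dimension at most $\delta$ such that $I'\ot L$ maps onto $Z$. It follows that $H$, and hence $F$, maps onto $N\oplus(I'\ot\C^b/L)$.

The marked bundle $F$ is general, because $\YY$ dominates $\PP$. Lemma \ref{lem:BN} therefore gives $b-\delta\leq\sqrt g\,\rho'$. By \eqref{eq:colength},
\[
\hom(H,I')\leq b+\delta\rho'\leq\delta(2+\sqrt g)\rho'.
\]
Sum over the Jordan--H\"older factors of $Q^-$ and use \eqref{eq:colength} once more. This gives
\begin{equation}\label{eq:HQ}
\hom(H,Q)\leq\delta(n+\rk G)+\delta(2+\sqrt g)\rk Q\leq\delta\bigl(n+(2+\sqrt g)\rho\bigr).
\end{equation}
By \eqref{eq:GN}, \eqref{eq:HQ} and the assumption on $k$, the right hand side of \eqref{eq:count} is at most zero. This is a contradiction.
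\end{proof}

\begin{corollary}\label{cor:general}
Assume that $k\geq(4+\sqrt g)r$ and $n\leq r$.
\begin{enumerate}
\item If $I$ is stable of degree zero and rank at most $r$, then a general test bundle has $\Hom(F,I)=0$.
\item A general marked bundle is semistable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), take $N=0$ in the proposition. For (2), take for $I$ a line bundle of degree zero which is not a summand of $N$.
\end{proof}

\section{The poles of the logarithmic derivative}\label{sec:poles}

We keep the notation of Subsections \ref{subsec:local} and \ref{subsec:theta}. The aim of this section is the following statement:

\begin{proposition}\label{prop:pole}
Assume that $\rk E\leq r$ and $k\geq(4+\sqrt g)r$. Then for every nonzero derivation $D$, the rational function $\varphi=D(\det\mu)/\det\mu(0)$ is not regular on $\FF$.
\end{proposition}

\subsection{The choice of a Higgs field}
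Grade $\C[V]$ by $\N^q$, giving the entries of $x_a$ the $j$-th unit vector as degree when $a$ ends at $j$. The homogeneous components $D_\lambda$ of $D$, for $\lambda\in\N^q$, are again derivations.

Suppose that for some $j$, all nonzero components have $\lambda_j=0$. An invariant of such a degree involves no arrow that ends at $j$. By invariance under the scalars of $\GL(W_j)$, it involves no arrow that starts at $j$ either. Setting these arrows to zero makes $\mu$ block diagonal, with constant $j$-th block. So $\varphi$ does not change if we remove $E_j\ot W_j$ from $E$. We may therefore assume that there is no such $j$.

Number the summands so that
\[
\rk E_1\geq\rk E_2\geq\cdots\geq\rk E_q.
\]
Let $\ell$ be the lexicographically largest degree with $D_\ell\neq0$. By the reduction above, $\ell_1>0$. For $0\leq i\leq q$, let $D^{(i)}$ be the sum of the components $D_\lambda$ with $\lambda_j=\ell_j$ for all $j\leq i$. Thus $D^{(0)}=D$ and $D^{(q)}=D_\ell$.

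For $a:i\to j$, let $a^*\in\Hom(E_j,E_i\ot\omega)$ be the corresponding element of the basis dual to the arrows, for the pairing $\sum_p\Tr(a_p\,a^*(p))$. The formula $\Phi=\sum_aa^*\ot y_a$ identifies $V'$ with $\Hom(E,E\ot\omega)$. Put $N_i=\bigoplus_{j\leq i}E_j\ot W_j$, and let $\Phi_i:N_i\ot\omega^{-1}\to N_i$ be the corresponding block of $\Phi$. We choose $y$ so that
\begin{equation}\label{eq:choice}
D_\ell(\det(1+T_{x,y}))\neq0\quad\text{and every }\Phi_i\text{ is injective}.
\end{equation}
Both conditions are open in $y$. The first can be satisfied by Proposition \ref{prop:detect}, and the second is satisfied when $\Phi$ is multiplication by a nonzero holomorphic $1$-form.

Let $\PP_i$ be the stack of semistable framed bundles in $\PP(N_i,\Phi_i)$. It is smooth and irreducible by Lemma \ref{lem:dim} and Corollary \ref{cor:general}. We have $\PP_0=\FF$, and dropping the $i$-th components of $s$ and $s'$ gives a map $\PP_i\to\PP_{i-1}$.

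\subsection{Compressed matrices}
Let $(F,s,s')\in\PP_i$, and write $s_j$ and $s'_j$ for the components of $s$ and $s'$. For $j\leq i$ define
\[
\iota_j:\End(W_j)\to A_j\ot W_j,\qquad\pi_j:B_j\ot W_j\to\End(W_j)
\]
by
\[
\iota_j(\alpha)=\alpha s_j,\qquad\Tr(\beta\,\pi_j(b))=\sum_{p\in P}\Tr\bigl(s'_j(p)\,\beta\,b_p\bigr)\quad\text{for all }\beta\in\End(W_j).
\]
The image of $\iota_j$ lies in the kernel of $c_0$. By the residue theorem, $\pi_j$ kills the image of $c_0$. For $j>i$, let $\iota_j$ and $\pi_j$ be the identity maps of $A_j\ot W_j$ and $B_j\ot W_j$. Put $\iota=\bigoplus_j\iota_j$ and $\pi=\bigoplus_j\pi_j$.

Let $e_j$ be the projection of $E$ onto $E_j\ot W_j$, and let $e_{>i}=\sum_{j>i}e_j$. Define the square matrix
\begin{equation}\label{eq:mui}
\mu_i(x)=\partial_i+\pi\,x\sum_{n\geq0}(e_{>i}x)^nc_{n+1}\,\iota,
\end{equation}
where $\partial_i$ is block diagonal, equal to the identity on $\End(W_j)$ for $j\leq i$ and to $c_0$ on $A_j\ot W_j$ for $j>i$. As before, $\det\mu_i\in\C[[V]]^\Gamma$. Put
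\[
\varphi_i=\frac{D^{(i)}(\det\mu_i)}{\det\mu_i(0)}.
\]
This function is regular on the open part of $\PP_i$ where $\Hom(F,E_j)=0$ for all $j>i$. That part is dense, by Proposition \ref{prop:exact} and our ordering of the ranks.

By \eqref{eq:mu} we have $\varphi_0=\varphi$. At the other end, $\mu_q=1+\pi xc_1\iota$. For $\alpha,\beta\in\End(E)$ we have
\[
\sum_p\Tr\bigl(s'(p)\beta x_p\alpha s(p)\bigr)=\sum_p\Tr\bigl(\beta x_p\alpha\Phi(p)\bigr)=\sum_{a:i\to j}\Tr(\beta_jx_a\alpha_iy_a).
\]
So $\mu_q=1+T_{x,y}$, and $\varphi_q$ is a nonzero constant by \eqref{eq:choice}.

\subsection{Removing one summand}

\begin{lemma}\label{lem:step}
Let $1\leq i\leq q$, and let $F$ be a general point of $\PP_i$. There is a smooth curve $\eps\mapsto F_\eps$ in $\PP_{i-1}$, passing through the image of $F$ at $\eps=0$, such that $\varphi_{i-1}(F_\eps)$ is defined for small $\eps\neq0$ and
\[
\varphi_{i-1}(F_\eps)=\eps^{-\ell_i}\bigl(\varphi_i(F)+O(\eps)\bigr).
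\]
\end{lemma}

\begin{proof}
By Proposition \ref{prop:exact}, $\Hom(F,E_j)=0$ for $j>i$, and $\iota_i$ identifies $\End(W_i)$ with the kernel of $c_0$ on $A_i\ot W_i$. Since $s'$ is injective, $\pi_i$ is surjective. By comparing dimensions, it identifies the cokernel with $\End(W_i)$.

We first choose the direction of the curve. Let $K$ and $\overline F$ be the kernel and cokernel attached to the image of $F$ in $\PP_{i-1}$. A cocycle $\xi$ with values in $\mathcal{H}om(\overline F,K)$ gives a first order deformation of $F$, with gluing $1+\eps\xi$. The marking by $N_{i-1}$ extends unchanged to this deformation. The derivative of $c_0$ induces a map from its kernel to its cokernel. Up to a fixed sign, this map corresponds to the bilinear form
\[
(\alpha,\beta)\mapsto\langle\xi,\,s'_i\beta\alpha s_i\rangle\qquad(\alpha,\beta\in\End(W_i)),
\]
where the bracket is the Serre pairing of $\Ext^1(\overline F,K)$ with $\Hom(K,\overline F\ot\omega)$.

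The map $s_i|_K$ is surjective, since $s$ is. The map $s'_i$ is injective modulo the other components of $s'$, since $s'$ is injective. So the linear map $\gamma\mapsto s'_i\gamma s_i$ from $\End(W_i)$ to $\Hom(K,\overline F\ot\omega)$ is injective. We can therefore choose $\xi$ so that the derivative of $c_0$ induces the identity of $\End(W_i)$. As $\PP_{i-1}$ is smooth, there is a curve $F_\eps$ in this direction.

Trivialize the spaces $A_j$ and $B_j$ along the curve. Split
\[
A_i\ot W_i=\End(W_i)\oplus A',\qquad B_i\ot W_i=\End(W_i)\oplus B',
\]
where the first summand on the left is the image of $\iota_i$, and $B'=\ker\pi_i$. In these terms
\[
c_0(\eps)=\begin{pmatrix}\eps+O(\eps^2)&O(\eps)\\O(\eps)&Y+O(\eps)\end{pmatrix}
\]
with $Y$ invertible.

Let $x^\eps=(1-e_i+\eps e_i)x$, so that the arrows ending at $i$ are multiplied by $\eps$. Consider the matrix $\mu_{i-1}(x^\eps)$ of $F_\eps$. In the rows of $B_i\ot W_i$, every term that involves $x$ is divisible by $\eps$. Divide the rows of $\End(W_i)$ by $\eps$, and let $\eps$ tend to zero. Then:
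\begin{itemize}
\item the rows of $B'$ tend to $Y$ in the columns of $A'$, and to zero in all other columns;
\item the factor $e_{>i-1}x^\eps$ in \eqref{eq:mui} tends to $e_{>i}x$;
\item consequently, the submatrix obtained by deleting the rows of $B'$ and the columns of $A'$ tends to the matrix $\mu_i(x)$ of $F$.
\end{itemize}
It follows that
\[
\det\mu_{i-1}(x^\eps)=\eps^{(\dim W_i)^2}\bigl(c\det\mu_i(x)+O(\eps)\bigr)
\]
for a constant $c\neq0$, coefficient by coefficient in $x$. In particular $\det\mu_{i-1}(0)\neq0$ for small $\eps\neq0$.

Now divide by the value at $x=0$ and take components of degree $\lambda$. We get
\[
\left[\frac{\det\mu_{i-1}(x)}{\det\mu_{i-1}(0)}\right]_\lambda=\eps^{-\lambda_i}\left(\left[\frac{\det\mu_i(x)}{\det\mu_i(0)}\right]_\lambda+O(\eps)\right).
\]
The finitely many nonzero components of $D^{(i-1)}$ all have $\lambda_i\leq\ell_i$, and those with $\lambda_i=\ell_i$ add up to $D^{(i)}$. Applying $D^{(i-1)}$ proves the lemma.
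\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pole}]
The function $\varphi_q$ is nonzero. If $\varphi_i$ is nonzero, then it does not vanish at a general point of the irreducible stack $\PP_i$, and Lemma \ref{lem:step} shows that $\varphi_{i-1}$ is nonzero. By descending induction, $\varphi_1$ is nonzero. Apply the lemma once more, with $i=1$. It gives a curve in $\FF$ along which $\varphi=\varphi_0$ has a pole of order $\ell_1>0$.
\end{proof}

\section{A proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $k\geq(4+\sqrt g)r$. By Corollary \ref{cor:general}, the assumption of Lemma \ref{lem:criterion} holds, and $\LL^k$ is globally generated. Since $M$ is projective, it remains to separate points and tangent vectors.

Let $E$ and $E'$ be non-isomorphic polystable bundles in $M$. Let $I_1,\ldots,I_h$ be the stable bundles whose multiplicities in $E$ and in $E'$ differ, and let $d_1,\ldots,d_h$ be the differences. Number them so that $I_1$ has the largest rank, and let $f_1,\ldots,f_h$ be the corresponding determinants from Subsection \ref{subsec:theta}. The quotient of the two sections $\det\mu(0)$ is $\prod_jf_j^{d_j}$.

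Take $N=I_1$, and let $\Phi$ be multiplication by a nonzero holomorphic $1$-form. A general marked bundle $F$ is semistable and has $\Hom(F,I_1)\neq0$. By Proposition \ref{prop:exact}, it has $\Hom(F,I_j)=0$ for $j>1$. So $f_1$ vanishes at $F$ and the other $f_j$ do not. Hence $\prod_jf_j^{d_j}$ has a zero or a pole, and $\LL^k$ separates $[E]$ from $[E']$ by Lemma \ref{lem:criterion}(1).

Finally, a nonzero tangent vector to $M$ at $[E]$ is a nonzero tangent vector to $U$, that is, a nonzero derivation $D$. By Proposition \ref{prop:pole} the function $\varphi$ is not regular. By Lemma \ref{lem:criterion}(2), $\LL^k$ separates $D$. \qed

\section{Case study: the trivial bundle and a proof of Theorem \ref{thm:lower}}\label{sec:trivial}

For $E=\mathcal O^{\oplus r}$ the quiver has one vertex and $g$ loops. The ring $R$ is the ring of invariants of $g$ matrices of size $r$, and $\UU$ is the ring of \cite{Me} for a vector space with $g$ endomorphisms.

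In this case the ideal $J$ is spanned by the elements obtained from a diagram by antisymmetrizing $r+1$ of its strings \cite{Pr,Ra}; see also \cite[Theorem 1.1]{Me}. Cutting these strings leaves $r+1$ nonempty words $w_0,\ldots,w_r$, and possibly some closed loops. If there is a closed loop, then the element lies in $\UU_+^2$. Otherwise its connected terms come from the $(r+1)$-cycles, which all have the same sign. So $R_+/R_+^2$ is the span of the cyclic words, modulo the elements
\begin{equation}\label{eq:sym}
\sum_{\sigma\in S_r}w_0w_{\sigma(1)}\cdots w_{\sigma(r)}.
\end{equation}
Such an element depends only on the multiset $\{w_0,\ldots,w_r\}$.

\begin{lemma}\label{lem:embdim}
For large $r$, the tangent space of $M$ at $[\mathcal O^{\oplus r}]$ has dimension at least $e^{r^2/1000}$.
\end{lemma}

\begin{proof}
The space $U$ is \'etale locally the product of $M$ with the Jacobian. So the dimension in question is $\dim R_+/R_+^2-g$. We count only words in two of the letters and of length $m=\lfloor(r+1)^2/600\rfloor$. There are at least $2^m/m$ such cyclic words.

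Let $\nu$ be the number of multisets of $r+1$ nonempty words in two letters with total length $m$. Put $\beta=30/(r+1)$ and $\tau=(1-\beta)/2$, and assume that $\beta\leq1/2$. The generating function of multisets gives
\[
\nu\leq(3/2)^{-(r+1)}\,\tau^{-m}\prod_w\bigl(1-\tfrac32\tau^{|w|}\bigr)^{-1},
\]
where $w$ runs over the nonempty words. We have $-\log(1-\eta)\leq2\eta$ for $0\leq \eta\leq3/4$, and $\sum_w\tau^{|w|}\leq1/\beta$. So the product is at most $e^{3/\beta}=e^{(r+1)/10}$. Also
\[
\tau^{-m}\leq2^me^{2\beta m}\leq2^me^{(r+1)/10}.
\]
Since $\log(3/2)>2/5$, we get $\nu\leq2^me^{-r/5}$.

By \eqref{eq:sym}, $\dim R_+/R_+^2\geq2^m/m-\nu$, and this is at least $2^m/(2m)$ for large $r$. The lemma follows, because $(\log2)/600>1/1000$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Put $n=r+k$. The Verlinde formula (see \cite[\S5.1]{Po2}) states that
\[
h^0(M,\LL^k)=\Bigl(\frac rn\Bigr)^g\sum_{\substack{S\subseteq\mathbb Z/n\\|S|=k}}\ \prod_{a\in S,\ b\notin S}\Bigl|2\sin\frac{\pi(a-b)}n\Bigr|^{g-1}.
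\]
Fix $S$ and $a\in S$. The product of $|2\sin(\pi(a-b)/n)|$ over all $b\neq a$ is $n$. The $j$-th nearest element $b$ of $S\setminus\{a\}$ has cyclic distance at least $j/2$ from $a$, so its factor is at least $2j/n$. The product over $b\in S\setminus\{a\}$ is therefore at least
\[
(2/n)^{k-1}(k-1)!\geq\bigl(2k/(en)\bigr)^{k-1}\geq\bigl(k/(2n)\bigr)^k.
\]
There are at most $2^n$ subsets $S$, so
\[
\log h^0(M,\LL^k)\leq n\log2+(g-1)\bigl(k\log n+k^2\log(2n/k)\bigr).
\]

For $k\leq r$ we have $2n\leq4r$, and $k^2\log(4r/k)$ is increasing in $k$. Hence, for $k\leq r/(100g)$,
\[
\log h^0(M,\LL^k)\leq\frac{\log(400g)}{10^4g}\,r^2+O(gr\log r).
\]
The coefficient of $r^2$ is less than $1/2000$ for every $g\geq2$. By Lemma \ref{lem:embdim}, for large $r$ the number $h^0(M,\LL^k)$ is smaller than the dimension of the tangent space at the trivial bundle. So $\LL^k$ is not very ample.
\end{proof}

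\end{document}
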